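# Existence and nonexistence of Steiner points in Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider maps $s$ from the compact convex subsets of a Hilbert space $H$ into $H$ that are additive and commute with isometries. In finite dimensions the Steiner point is such a map. We prove that in infinite dimensions there is none, with no regularity assumed. We also determine exactly which entropy classes carry such a map with $s(K)\in K$. In particular, there is one on the sets whose $\varepsilon$-entropy is $o(\varepsilon^{-2})$, and none on the sets whose $\varepsilon$-entropy is $O(\varepsilon^{-2})$.

## 1. Introduction

Let $H$ be a real Hilbert space, and call a nonempty compact convex subset of $H$ a *body*. We study maps $s$ from bodies to points of $H$ such that

$$s(K+L)=s(K)+s(L),\tag{1.1}$$

$$s(gK)=g\,s(K)\quad\text{for every surjective isometry } g \text{ of } H.\tag{1.2}$$

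We call $s$ a *Steiner selector* if in addition

$$s(K)\in K.\tag{1.3}$$

In $\mathbb R^n$ an example is the Steiner point $\mathbb E[\xi\,h_K(\xi)]$, where $h_K$ is the support function and $\xi$ is a standard Gaussian vector. Our question is whether anything with these properties exists in infinite dimensions. The difficulty lies in combining (1.1) with (1.2): a lexicographic maximum satisfies (1.1) and (1.3), and the circumcenter satisfies (1.2) and (1.3).

We prove two theorems for infinite dimensional $H$. On the class of all bodies, (1.1) and (1.2) are inconsistent; see Theorem 5.6. On the class of bodies that can be covered by $e^{O(n)}$ balls of radius $O(a_n)$, a Steiner selector exists if and only if $\liminf\sqrt n\,a_n=0$; see Theorem 5.4.

Grünbaum [G] asked whether additivity and equivariance characterize the Steiner point in $\mathbb R^n$. Under continuity assumptions they do, by work of Shephard [Sh] and Schneider [Sc]. Sallee [Sa] constructed a discontinuous solution different from the Steiner point, so dropping continuity changes the problem even in finite dimensions. In infinite dimensions, no map satisfying (1.3) is Lipschitz for the Hausdorff distance [PY].

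The nearest earlier results are due to Vitale. He proved in [V1] that the Steiner point has no continuous extension to all bodies in Hilbert space. On the other hand, the Gaussian formula still makes sense for *Gaussian bounded* bodies, those on which the isonormal process is bounded; see [V2] and Long [L]. These results leave open whether Grünbaum's axioms have any solution in Hilbert space, and how far beyond Gaussian bounded bodies a Steiner selector can be defined. We answer the first question, and the second for all entropy classes. We do not know of a place where they were formally posed.

Three points distinguish the results and proofs.

1. *No regularity.* Theorem 5.6 assumes neither continuity, nor measurability, nor (1.3). It contains the theorem of [V1], because a continuous extension would inherit (1.1) and (1.2). The proof uses the familiar fact that a bounded function on a nonamenable graph is the divergence of a bounded flow (see [BW]). The work is to build the flow out of support functions of compact sets.

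2. *Bodies that are not Gaussian bounded.* The Gaussian formula may diverge, yet Steiner points of different nets of the same body can still be close. We then take a generalized limit, as Dixmier [D] did for traces.

3. *The borderline.* Nonexistence of selectors holds already at entropy $O(\varepsilon^{-2})$, a bound that every Gaussian bounded body satisfies. This is analogous to the fact that the usual trace does not extend to the weak trace class [DFWW]. No operator theory is used in the proof.

Section 2 fixes notation and Section 3 proves three estimates. The selector is constructed in Section 4. Section 5 contains the two nonexistence arguments, the main theorems and an example. Throughout, $c,c_1,\dots$ are positive finite constants, and $c$ may change from line to line.

## 2. Preliminaries

From now on $H$ is infinite dimensional and $\mathcal K$ is the class of all bodies. Let $\mathcal N(K,\varepsilon)$ be the least size of an $\varepsilon$-dense subset of $K$. Given a sequence $a=(a_n)$ of positive numbers, let $\mathcal K(a)$ consist of the bodies $K$ for which there is $c=c(K)$ with

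$$\log\mathcal N(K,ca_n)\le cn,\qquad n\ge1 .$$

We write $\mathcal S$ and $\mathcal S_0$ for the classes on which $\log\mathcal N(K,\varepsilon)$ is $O(\varepsilon^{-2})$ and $o(\varepsilon^{-2})$, respectively, as $\varepsilon\to0$. Thus $\mathcal S=\mathcal K(a)$ with $a_n=n^{-1/2}$.

All these classes are closed under sums, positive multiples, isometries and passage to smaller bodies. The class $\mathcal S$ contains the finite dimensional bodies. If $K,L\in\mathcal S$, then $\operatorname{conv}(K\cup L)\in\mathcal S$, as one sees by discretizing $t$ in $tK+(1-t)L$.

The support function $h_K(z)=\max_{k\in K}\langle k,z\rangle$ determines $K$, and

$$h_{K+L}=h_K+h_L,\qquad h_{\operatorname{conv}(K\cup L)}=h_K\vee h_L .$$

The Hahn–Banach theorem gives the following fact.

**(2.1)** If $f:H\to\mathbb R$ is sublinear and $f\le h_K$, then $f$ is the support function of a body contained in $K$.

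For $\mathcal C=\mathcal K$ or $\mathcal S$, let $\mathcal D(\mathcal C)=\{h_K-h_L:K,L\in\mathcal C\}$. This is a vector lattice, since

$$(h_K-h_L)\vee(h_{K'}-h_{L'})=(h_{K+L'}\vee h_{K'+L})-h_{L+L'} .$$

Fix a unit vector $v$, put $H_0=v^\perp$, and write $z=xv+y=(x,y)$ with $y\in H_0$. If $s$ satisfies (1.1) and (1.2) on $\mathcal C$, define

$$\mu(h_K-h_L)=\langle s(K)-s(L),v\rangle .\tag{2.2}$$

By (1.1), $\mu$ is well defined and additive on $\mathcal D(\mathcal C)$. By (1.2),

$$\mu(f\circ U)=\mu(f)\quad\text{for every orthogonal } U \text{ with } Uv=v.\tag{2.3}$$

Orthogonal maps of $H_0$ are always extended to $H$ so as to fix $v$. Note also that $s(K)$ is fixed by every isometry preserving $K$. In particular, $s$ sends a segment to its midpoint.

**Lemma 2.1.** *Let $B_k$, $k\ge0$, be the unit balls of mutually orthogonal subspaces of dimension $2^{k+1}$. Then $Z=\sum_k2^{-k/2}B_k$ belongs to $\mathcal S$.*

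**Proof.** Fix $p\ge0$. For $k\le p$, the volume bound gives a $2^{-p/2-(p-k)}$-dense subset of $2^{-k/2}B_k$ with at most $(3\cdot2^{3(p-k)/2})^{2^{k+1}}$ points. The sum of these sets is $c2^{-p/2}$-dense in $Z$. The logarithm of its size is at most $c\sum_{k\le p}2^k(1+p-k)\le c2^p$. $\square$

Let $W$ be the isonormal Gaussian process on $H$. For a finite set or a body $K$, let $M_K$ be the supremum of $W$ over a countable dense subset of $K$. A body is Gaussian bounded if $M_K<\infty$ a.s. In that case $M_K\in L^2$, and $K\in\mathcal S$ by Sudakov's inequality; see [LT, Chapter 3].

We will also use the following case of [CW, Theorem 8]. There is an absolute constant $c$ such that, for every standard Gaussian vector $\xi$ and every nonzero polynomial $P$ of degree at most two,

$$\mathbb P\big(|P(\xi)|\le t\,\|P(\xi)\|_{L^2}\big)\le c\sqrt t,\qquad t>0.\tag{2.4}$$

## 3. Estimates

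For a nonempty finite set $F\subset H$, the maximum of $W$ over $F$ is a.s. attained at a single point. Let $s_0(F)$ be the expectation of that point. Clearly

$$s_0(F)\in\operatorname{conv}F,\qquad s_0(F+F')=s_0(F)+s_0(F'),\qquad s_0(gF)=g\,s_0(F)\tag{3.1}$$

for surjective isometries $g$. Our first estimate is the usual Gaussian smoothing bound.

**Lemma 3.1.** *For $z\in H$,*

$$\langle s_0(F),z\rangle=\mathbb E[W(z)M_F].\tag{3.2}$$

*If $F$ and $F'$ have at most $R$ points each and are within Hausdorff distance $\varepsilon$, then*

$$|s_0(F)-s_0(F')|\le c\,\varepsilon\sqrt{\log 2R}.$$

**Proof.** Let $\xi$ be a standard Gaussian vector in a finite dimensional subspace containing $F$ and $z$. The maximizing point is $\nabla h_F(\xi)$, so (3.2) is Gaussian integration by parts. It follows that

$$|s_0(F)-s_0(F')|\le\|M_F-M_{F'}\|_{L^2}.$$

Match each point of either set with a nearest point of the other. This bounds $|M_F-M_{F'}|$ by the largest absolute value of at most $2R$ centered Gaussian variables, each of variance at most $\varepsilon^2$. That maximum has $L^2$ norm at most $c\varepsilon\sqrt{\log2R}$. $\square$

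Next let $y$ be a real $N\times d$ matrix with rows $y_1,\dots,y_N$. For nonempty $I\subset\{1,\dots,N\}$ set

$$q_I(y)=\Big(\frac1{|I|\,d}\sum_{i\in I}|y_i|^2\Big)^{1/2},\qquad \lambda(y)=q_{\{1,\dots,N\}}(y).$$

With $\theta$ uniform on the unit sphere of $\mathbb R^N$, define a norm on symmetric $N\times N$ matrices by

$$\|A\|_*^2=\mathbb E\langle A\theta,\theta\rangle^2=\frac{2\operatorname{tr}A^2+(\operatorname{tr}A)^2}{N(N+2)} .$$

Put $G=yy^T/d$, so that $\operatorname{tr}G=N\lambda^2$. Let $\sigma(y)=\|G-\lambda^2\mathrm{Id}\|_*/\lambda$, with $\sigma(0)=0$. Since $G$ is nonnegative definite,

$$\|G\|_*^2\le3\lambda^4,\qquad \sigma\le2\lambda.\tag{3.3}$$

The next lemma says that after a random rotation, an average over many rows is concentrated while a single row is not. It is essential that $\delta$ does not depend on $N$, and that one finite list of rotations serves for all $d$.

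**Lemma 3.2.** *For each $\varepsilon\in(0,1)$ there is $\delta\in(0,1)$ with the following property. For every $N\ge2$ there are $U_1,\dots,U_J\in O(N)$ such that, if $U$ is drawn uniformly from this list, then for all $d$, $y$, $I$ and $b\ge0$,*

$$\mathbb E\,|q_I(Uy)-\lambda(y)|\le2\sigma(y)\,|I|^{-1/2},\tag{3.4}$$

$$\mathbb P\Big(|q_{\{N\}}(Uy)-b|<\delta\big(\sigma(y)+|\lambda(y)-b|\big)\Big)\le\varepsilon .\tag{3.5}$$

**Proof.** First let $U$ have Haar distribution. Let $\|A\|_*=1$ and write $A_i=(UAU^T)_{ii}$. The $A_i$ are exchangeable, and each has the law of $\langle A\theta,\theta\rangle$. If $\operatorname{tr}A=0$, they sum to zero and hence are negatively correlated. Their average over $I$ then has second moment at most $1/|I|$.

Write $\theta=\xi/|\xi|$ with $\xi$ standard Gaussian. The polynomial $\langle A\xi,\xi\rangle$ has $L^2$ norm at least $N$. By (2.4), for $\eta,R>0$,

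$$\mathbb P(|A_N|\le2\eta)\le\mathbb P(|\xi|^2>RN)+\mathbb P(|\langle A\xi,\xi\rangle|\le2\eta RN)\le R^{-1}+c\sqrt{\eta R}.$$

So we can choose $\eta=\eta(\varepsilon)\in(0,1)$ for which the left side is at most $\varepsilon/4$.

Haar measure is a weak limit of uniform measures on finite lists, and the convergence is uniform over compact families of continuous functions. Apply this to the second moments above and to $\psi(A_N)$, where $\psi$ is continuous and $1_{[-\eta,\eta]}\le\psi\le1_{[-2\eta,2\eta]}$. By homogeneity we obtain a finite list for which, whenever $A\ne0$,

$$\mathbb E\Big(\frac1{|I|}\sum_{i\in I}A_i\Big)^2\le\frac{4\|A\|_*^2}{|I|}\quad\text{if }\operatorname{tr}A=0,\tag{3.6}$$

$$\mathbb EA_N^2\le4\|A\|_*^2,\qquad \mathbb P(|A_N|\le\eta\|A\|_*)\le\varepsilon/2 .\tag{3.7}$$

Both assertions are trivial for $y=0$, so let $y\ne0$. Since $|q_I-\lambda|\le|q_I^2-\lambda^2|/\lambda$, (3.4) follows from (3.6) with $A=G-\lambda^2\mathrm{Id}$.

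For (3.5), take $A=G-b^2\mathrm{Id}$ and $q=q_{\{N\}}(Uy)$. Then $A_N=q^2-b^2$ and $\|A\|_*^2=\lambda^2\sigma^2+(\lambda^2-b^2)^2$. If $A=0$ there is nothing to prove. Otherwise (3.3) gives

$$(\lambda+b)(\sigma+|\lambda-b|)\le2\lambda\sigma+3|\lambda^2-b^2|\le4\|A\|_* .$$

By (3.7) applied to $G$, we have $\mathbb Eq^4\le12\lambda^4$. Thus $q\le R_1\lambda$ outside an event of probability at most $\varepsilon/2$, where $R_1=(24/\varepsilon)^{1/4}$. With probability at least $1-\varepsilon$, therefore,

$$|q-b|=\frac{|A_N|}{q+b}\ge\frac{\eta\|A\|_*}{R_1(\lambda+b)}\ge\frac{\eta}{4R_1}\,(\sigma+|\lambda-b|).$$

Take $\delta=\eta/(4R_1)$. $\square$

The last estimate lets us recognize certain series as differences of support functions. Let $Q$ be a compact self-adjoint operator of infinite rank on $H_0$, and put

$$\|y\|=|Qy|,\qquad \rho(x,y)=(x^2+\|y\|^2)^{1/2}.$$

Then $\rho$ is the support function of a compact ellipsoid. Let $f(x,t)$ be sublinear on $\mathbb R^2$, smooth away from the origin and even in $t$. Set $\bar f(x,t)=f(x,t)-f(x,0)$. We write $D_\eta$ for the derivative in the direction $\eta$.

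**Lemma 3.3.** *For $\omega$ in a countable set, let $b_\omega\ge1$, and let $\ell_\omega$ be a linear functional on $H_0$. Let $\phi_\omega\ge0$ be $C^2$ and homogeneous of degree zero on $\{\|y\|>0\}$. Suppose that*

$$|\ell_\omega(y)|\le b_\omega\|y\|,\qquad |D_\eta^j\phi_\omega(y)|\le\phi_\omega(y)\Big(\frac{b_\omega\|\eta\|}{\|y\|}\Big)^j\quad(j=1,2),$$

*and that $\sum_\omega b_\omega^4\phi_\omega$ is bounded. Then*

$$k(x,y)=\sum_\omega\phi_\omega(y)\,\bar f(x,\ell_\omega(y)),$$

*taken to be $0$ when $\|y\|=0$, belongs to $\mathcal D(\mathcal K)$.*

**Proof.** Put $r=(x^2+t^2)^{1/2}$. For $x\neq0$ we have $f_t(x,0)=0$, so Taylor's formula and homogeneity give $|\bar f|\le ct^2/r$ and $|\nabla\bar f|\le c|t|/r$. At $t=\ell_\omega(y)$ this yields

$$|\bar f|\le c\,b_\omega^2\|y\|^2/\rho,\qquad|\nabla\bar f|\le c\,b_\omega\|y\|/\rho .\tag{3.8}$$

The first bound extends to $x=0$ by continuity. Hence each term of the series is continuous, the series converges, and $|k|\le c\rho$.

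Let $k'$ be a finite partial sum. The constants below do not depend on it. At a point $z=(x,y)$ with $x\ne0$ and $\|y\|>0$, differentiate twice in a direction $\zeta$. The terms in which both derivatives fall on $\bar f$ are nonnegative, because $f$ is convex and $f(x,0)$ is locally linear. Estimating the other terms by (3.8), we get

$$D_\zeta^2k'(z)\ge-c\sum_\omega b_\omega^4\phi_\omega(y)\,\frac{\rho(\zeta)^2}{\rho(z)}\ge-c_1\frac{\rho(\zeta)^2}{\rho(z)} .$$

As $k'$ is homogeneous of degree one, the left side is unchanged when a multiple of $z$ is added to $\zeta$. Moreover $\min_t\rho(\zeta-tz)^2/\rho(z)=D_\zeta^2\rho(z)$. Therefore $D^2_\zeta(k'+c_1\rho)(z)\ge0$.

Now take a line that misses $\{\|y\|=0\}$ and does not lie in $\{x=0\}$. If it crosses $x=0$, the derivative of $\phi_\omega f(x,\ell_\omega(y))$ along it has a nonnegative jump there. Since $\sum\phi_\omega$ is bounded, the jumps coming from the terms $-\phi_\omega f(x,0)$ are offset by adding $c_2|x|$. Thus $k'+c_1\rho+c_2|x|$ is convex on the line.

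Every segment is a limit of segments on such lines, so this function is convex on $H$. Passing to the limit, $k+c_1\rho+c_2|x|$ is sublinear and at most $c\rho$. By (2.1) it is the support function of a body, and so is $c_1\rho+c_2|x|$. $\square$

## 4. Existence

**Theorem 4.1.** *There is a Steiner selector on $\mathcal S_0$, and there is one on $\mathcal K(a)$ whenever $\liminf\sqrt n\,a_n=0$. It can be chosen so that*

$$\langle s(K),z\rangle=\mathbb E[W(z)M_K],\qquad z\in H,\tag{4.1}$$

*for every Gaussian bounded $K$ in the class.*

**Proof.** Fix a strictly increasing sequence of positive integers $(n_j)$. Call a sequence of finite sets $F_j\subset K$ *admissible* if $\log|F_j|=O(n_j)$ and $F_j$ is $\varepsilon_j$-dense in $K$ with $\sqrt{n_j}\,\varepsilon_j\to0$.

With $n_j=j$, every $K\in\mathcal S_0$ has an admissible sequence, because $\log\mathcal N(K,t/\sqrt j)=o(j)$ for each $t>0$. If instead $(n_j)$ is chosen so that $\sqrt{n_j}\,a_{n_j}\to0$, then every $K\in\mathcal K(a)$ has one.

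Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and define

$$s(K)=\lim_{\mathcal U}s_0(F_j),$$

where $(F_j)$ is admissible for $K$. The limit exists in norm and lies in $K$, since $K$ is compact. If $(F_j')$ is also admissible, Lemma 3.1 gives $|s_0(F_j)-s_0(F_j')|\to0$. So $s(K)$ does not depend on the sequence chosen.

The sum of admissible sequences for $K$ and $L$ is admissible for $K+L$, and $(gF_j)$ is admissible for $gK$. Hence (1.1) and (1.2) follow from (3.1).

Finally, let $K$ be Gaussian bounded. Add to $F_j$ the first $j$ points of a dense sequence in $K$. The resulting sequence is still admissible, and now $M_{F_j}\to M_K$ in $L^2$. Then (3.2) gives (4.1). $\square$

## 5. Nonexistence

We treat selectors first. Let $\mathcal D_0$ be the lattice of functions $h_A-h_B$ with $A,B\in\mathcal S$ and $A,B\subset H_0$. These are functions of $y$ alone. Call a subset of $H_0$ *$m$-thin* if it has $m$ pairwise disjoint images under orthogonal maps of $H_0$. An orthogonal image of an $m$-thin set is again $m$-thin.

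If $s$ is a Steiner selector on $\mathcal S$ and $\mu$ is given by (2.2), set

$$\tau(u)=\mu(x\vee u)-\tfrac12,\qquad u\in\mathcal D_0 .$$

Here $x$ denotes the support function of $\{v\}$.

**Lemma 5.1.** *Let $s$ be a Steiner selector on $\mathcal S$.*

*(a) We have $\tau(0)=0$ and $|\tau|\le1/2$.*

*(b) If $u_{(1)}\ge\dots\ge u_{(J)}$ is the pointwise rearrangement of $u_1,\dots,u_J\in\mathcal D_0$, then $\sum_j\tau(u_j)=\sum_j\tau(u_{(j)})$.*

*(c) If $u\in\mathcal D_0$ is nonnegative and vanishes outside an $m$-thin set, then $|\tau(u)|\le1/(2m)$.*

**Proof.** (a) The function $x\vee0$ is the support function of the segment $[0,v]$, so $\tau(0)=0$. If $u=h_A-h_B$, then $x\vee u=h_C-h_B$ with $C=\operatorname{conv}(A\cup(B+v))$. By (1.3), $\langle s(B),v\rangle=0$ and $0\le\langle s(C),v\rangle\le1$.

(b) Each $u_{(j)}$ is obtained from $u_1,\dots,u_J$ by taking maxima and minima, so it lies in $\mathcal D_0$. Apply $\mu$ to the identity $\sum_j(x\vee u_j)=\sum_j(x\vee u_{(j)})$.

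(c) There are orthogonal maps $V_1,\dots,V_m$ such that at each point at most one of the functions $u\circ V_i$ is nonzero. By (2.3), (a) and (b),

$$m\,\tau(u)=\sum_i\tau(u\circ V_i)=\tau\big(\max_iu\circ V_i\big).$$

Now use (a) again. $\square$

The main step is to find a thin set that contains most of a finite list of rotations of any given vector not orthogonal to a fixed direction.

**Proposition 5.2.** *Let $e\in H_0$ be a unit vector, $m\ge3$ and $\varepsilon\in(0,1/3)$. There are a nonnegative $\Phi\in\mathcal D_0$ vanishing outside an $m$-thin set, and orthogonal maps $U_1,\dots,U_J$ of $H_0$, such that for every $y\in H_0$,*

$$\#\{j:\Phi(U_jy)\ge|\langle y,e\rangle|\}\ge(1-3\varepsilon)J.\tag{5.1}$$

**Proof.** Take $\delta=\delta(\varepsilon)$ from Lemma 3.2. Let $l$ be a large integer, to be fixed in terms of $m$, $\varepsilon$ and $\delta$. Put $n=2^l$ and $N=(m-1)n+1$. Identify a closed subspace of $H_0$ with

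$$\mathbb R^{N\times1}\oplus\bigoplus_{k\ge0}\mathbb R^{N\times2^k}$$

so that $e$ lies in the first summand. Denote the corresponding components of $y$ by $y^*$ and $y^k$. The matrices $U_j$ of Lemma 3.2 act on every summand by left multiplication, and as the identity on the rest of $H_0$.

Partition $\{1,\dots,N-1\}$ into sets $I_1,\dots,I_{m-1}$ of size $n$. Inside $I_i$ choose disjoint sets $I_{i,k}$ of size $2^k$, for $0\le k<l$. Define sequences $X^1(y),\dots,X^m(y)\in\ell^1$ by

$$X^i_k(y)=\begin{cases}q_{I_{i,k}}(y^*),&i<m,\ k<l,\\ q_{I_i}(y^{k-l}),&i<m,\ k\ge l,\\ q_{\{N\}}(y^k),&i=m.\end{cases}$$

In all three cases

$$X_k^i(y)=2^{-k/2}|P_{i,k}y|,\tag{5.2}$$

where the $P_{i,k}$ are projections onto mutually orthogonal subspaces and $P_{i,k}$ has rank $2^k$. Consequently every permutation of $X^1,\dots,X^m$ is induced by an orthogonal map of $H_0$.

Let

$$\Delta_{ij}=\|X^i-X^j\|_{\ell^1}=2\sum_k(X^i_k\vee X^j_k)-\sum_k(X^i_k+X^j_k).$$

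For $i\ne j$, both terms on the right are sublinear. By (5.2) each is at most $2h_Z$, with $Z\subset H_0$ as in Lemma 2.1. So $\Delta_{ij}\in\mathcal D_0$ by (2.1), and hence

$$\Phi_0=\Big(\Delta_{1m}-2\max_{i,j<m}\Delta_{ij}\Big)^+\in\mathcal D_0 .$$

Let $O_i$ be the set of $y$ for which deleting $X^i(y)$ from the list $X^1(y),\dots,X^m(y)$ reduces its diameter in $\ell^1$ to less than half. For $i\ne j$, the two lists obtained by deleting $X^i$ or $X^j$ overlap and together contain all $m$ points. The full diameter is therefore at most the sum of their diameters, which shows that $O_i\cap O_j=\emptyset$. The $O_i$ are orthogonal images of each other, so $O_m$ is $m$-thin. Clearly $\Phi_0$ vanishes outside $O_m$.

Now fix $y$. We may assume $y^*\ne0$, as otherwise $\langle y,e\rangle=0$. Write $\lambda_*=\lambda(y^*)$, $\lambda_k=\lambda(y^k)$ and $\sigma_k=\sigma(y^k)$, and set

$$b_k=\begin{cases}\lambda_*,&k<l,\\ \lambda_{k-l},&k\ge l,\end{cases}\qquad w_k=\sigma_k+|\lambda_k-b_k|,\qquad w=\sum_kw_k .$$

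These sequences are summable, by (3.3) and the bound $\lambda_k\le2^{-k/2}|y|$. Hence

$$w\ge\sum_kb_k-\sum_k\lambda_k=l\lambda_*\ge\frac{l}{\sqrt N}\,|\langle y,e\rangle| .\tag{5.3}$$

Let $U$ be drawn uniformly from $U_1,\dots,U_J$. For $i<m$, (3.3), (3.4) and (5.3) give

$$\mathbb E\|X^i(Uy)-b\|_{\ell^1}\le4\lambda_*\sum_{k<l}2^{-k/2}+2n^{-1/2}\sum_k\sigma_k\le c_3w/l,$$

with $c_3$ absolute. Fix $l\ge20c_3m/(\varepsilon\delta)$. By Markov's inequality, with probability at least $1-\varepsilon$,

$$\sum_{i<m}\|X^i(Uy)-b\|_{\ell^1}\le\delta w/20 .\tag{5.4}$$

Call $k$ bad if $|X_k^m(Uy)-b_k|<\delta w_k$. By (3.5), the sum of $w_k$ over bad $k$ has expectation at most $\varepsilon w$. So with probability at least $1-2\varepsilon$ this sum is at most $w/2$, and then

$$\|X^m(Uy)-b\|_{\ell^1}\ge\delta w/2 .\tag{5.5}$$

When (5.4) and (5.5) both hold, $\Phi_0(Uy)\ge\delta w/4$. In view of (5.3), the function $\Phi=4\sqrt N\,\Phi_0/(\delta l)$ satisfies (5.1). $\square$

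**Proposition 5.3.** *There is no Steiner selector on $\mathcal S$.*

**Proof.** Suppose $s$ is one. Fix a unit vector $e\in H_0$ and let $u(y)=|\langle y,e\rangle|/\sqrt3$. With $\Phi$ and $U_j$ as in Proposition 5.2, put $u_j=u\wedge(\Phi\circ U_j)$. Lemma 5.1(c) gives $|\tau(u_j)|\le1/(2m)$.

By (5.1), $u_{(j)}=u$ for all $j\le J'$, where $J'=\lceil(1-3\varepsilon)J\rceil$. Parts (a) and (b) of Lemma 5.1 now yield

$$J'|\tau(u)|\le\frac J{2m}+\frac{J-J'}2,$$

and so

$$(1-3\varepsilon)|\tau(u)|\le\frac1{2m}+\frac{3\varepsilon}2 .$$

Since $m$ and $\varepsilon$ are arbitrary, $\tau(u)=0$.

On the other hand, $x\vee u$ is the support function of the equilateral triangle with vertices $v$ and $\pm e/\sqrt3$. By symmetry, $s$ sends this triangle to its center $v/3$. Hence $\tau(u)=-1/6$, a contradiction. $\square$

**Theorem 5.4.** *Let $H$ be infinite dimensional and let $a$ be any sequence of positive numbers. There is a Steiner selector on $\mathcal K(a)$ if and only if*

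$$\liminf_{n\to\infty}\sqrt n\,a_n=0 .$$

**Proof.** Sufficiency is part of Theorem 4.1. If the lower limit is positive, then $\mathcal S\subset\mathcal K(a)$ and Proposition 5.3 applies. $\square$

We now drop (1.3). The function $\tau$ may then be unbounded, so approximate identities are of no use and we need an exact one.

**Proposition 5.5.** *Let $f$ be as in Lemma 3.3 and let $e\in H_0$ be a unit vector. There are $k_1,\dots,k_4\in\mathcal D(\mathcal K)$ and orthogonal maps $V_1,\dots,V_4$ of $H_0$ such that*

$$\bar f(x,\langle y,e\rangle)=\sum_{i=1}^4\big[k_i(x,y)-k_i(x,V_iy)\big].\tag{5.6}$$

**Proof.** Let $\Gamma$ be the free group on two generators, with identity $o$ and word length $|\cdot|$. The letter $\gamma$ will range over the two generators and their inverses. Identify a closed subspace of $H_0$ with $\ell^2(\Gamma)$, so that $e$ is the basis vector at $o$. Let $\Gamma$ act on this subspace by $(gy)_w=y_{g^{-1}w}$, and trivially on its complement. Put

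$$\kappa=3^{1/20},\qquad\|y\|^2=\sum_{w\in\Gamma}\kappa^{-2|w|}y_w^2 .$$

This seminorm has the form required in Lemma 3.3. We have $\kappa^{12}<2$ and

$$\kappa^{-|g|}\|y\|\le\|gy\|\le\kappa^{|g|}\|y\| .\tag{5.7}$$

Set $\pi_\gamma(o)=1/4$. For $w\ne o$, set $\pi_\gamma(w)=1/16$ if $|\gamma w|<|w|$, and $\pi_\gamma(w)=5/16$ otherwise. Every $w\neq o$ has one shorter and three longer neighbors, so for all $w$,

$$\sum_\gamma\pi_\gamma(w)=1,\qquad\sum_\gamma\pi_\gamma(\gamma^{-1}w)\le\tfrac12 .$$

On $\{\|y\|>0\}$ define

$$p_\gamma(y)=\|y\|^{-2}\sum_w\pi_\gamma(w)\,\kappa^{-2|w|}y_w^2 .$$

Then $p_\gamma\ge1/16$, and $|D_\eta^jp_\gamma(y)|\le c(\|\eta\|/\|y\|)^j$ for $j=1,2$. By (5.7) and a change of summation index,

$$\sum_\gamma p_\gamma(y)=1,\qquad\sum_\gamma p_\gamma(\gamma^{-1}y)\le\kappa^4/2 .\tag{5.8}$$

Let $h(x,y)=\bar f(x,y_o)$, and define

$$Tk(x,y)=\sum_\gamma p_\gamma(\gamma^{-1}y)\,k(x,\gamma^{-1}y).$$

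We solve $k-Tk=h$ by the series $k=\sum_{n\ge0}T^nh$. It converges because (5.7) and (5.8) give $|T^nh|\le c(\kappa^5/2)^n\|y\|$. Put $k_\gamma=p_\gamma k$, with the value $0$ when $\|y\|=0$. By the first part of (5.8),

$$h(x,y)=\sum_\gamma\big[k_\gamma(x,y)-k_\gamma(x,\gamma^{-1}y)\big].$$

It remains to show that $k_\gamma\in\mathcal D(\mathcal K)$. For a string $\omega=(\gamma_1,\dots,\gamma_n)$, $n\ge0$, let $g_j=\gamma_j^{-1}\cdots\gamma_1^{-1}$ and $g_0=o$. Put

$$\phi_\omega(y)=p_\gamma(y)\prod_{j=1}^np_{\gamma_j}(g_jy),\qquad\ell_\omega(y)=(g_ny)_o .$$

Then $k_\gamma=\sum_\omega\phi_\omega\,\bar f(x,\ell_\omega(y))$.

Each of the $n+1$ factors of $\phi_\omega$ is at least $1/16$, and $\|g_j\eta\|/\|g_jy\|\le\kappa^{2n}\|\eta\|/\|y\|$ by (5.7). Also $|\ell_\omega(y)|\le\kappa^n\|y\|$. The product rule therefore gives the bounds on $\ell_\omega$ and $D^j_\eta\phi_\omega$ in Lemma 3.3, with $b_\omega=c(n+1)\kappa^{2n}$.

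By (5.8), the $\phi_\omega$ of length $n$ sum to at most $(\kappa^4/2)^n$. Hence

$$\sum_\omega b_\omega^4\phi_\omega\le c\sum_{n\ge0}(n+1)^4(\kappa^{12}/2)^n<\infty,$$

and Lemma 3.3 applies. $\square$

**Theorem 5.6.** *If $H$ is infinite dimensional, no map $s:\mathcal K\to H$ satisfies both (1.1) and (1.2).*

**Proof.** Suppose $s$ does. In polar coordinates on $\mathbb R^2$, let $f=r(9+\cos3\theta)$. This function is even in the second Cartesian variable. It is sublinear because $f+f_{\theta\theta}=r(9-8\cos3\theta)\ge0$.

Thus $f(x,\langle y,e\rangle)$ is the support function of a body $K$ in the plane spanned by $v$ and $e$. The isometry that rotates this plane through $2\pi/3$ and acts as $-1$ on its complement preserves $K$ and fixes only the origin. Hence $s(K)=0$.

The function $f(x,0)$ is the support function of the segment $[-8v,10v]$, whose midpoint is $v$. So $\mu$ takes the value $-1$ on the left side of (5.6). By (2.3), it vanishes on the right side. This is a contradiction. $\square$

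**Example 5.7.** Let $a_n=n^{-\alpha}(\log(n+1))^{-\beta}$. By Theorem 5.4, $\mathcal K(a)$ carries a Steiner selector exactly when $\alpha>1/2$, or $\alpha=1/2$ and $\beta>0$.

To see that Theorem 4.1 goes beyond the Gaussian formula, take $B_k$ and $Z$ as in Lemma 2.1, and let $Z'=\sum_{k\ge1}k^{-1}2^{-k/2}B_k$. For each $t>0$, $Z'$ is contained in the sum of $tZ$ and a finite dimensional body. Therefore $Z'$, and every body inside it, belongs to $\mathcal S_0$. But $\mathbb EM_{Z'}\ge c\sum_kk^{-1}=\infty$, so $Z'$ is not Gaussian bounded.

**Remark 5.8.** The ellipsoid used in Proposition 5.5 has semiaxes of order $n^{-1/20}$, so the proof of Theorem 5.6 involves only bodies in $\mathcal K(a)$ with $a_n=n^{-1/20}$. We have not determined the critical rate for maps that satisfy (1.1) and (1.2) but are not required to satisfy (1.3). The exact threshold in Theorem 5.4 is for selectors.
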